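# F-pure binomial edge ideals: a classification in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graphs whose binomial edge ideal is F-pure over a field of odd characteristic. They are the graphs with no *sliding asteroidal triple*. This condition does not depend on the odd prime and can be tested in polynomial time. Together with the theorem of LaClair and McCullough in characteristic two, it completes the classification of F-pure binomial edge ideals. The same answer holds for generalized binomial edge ideals. We also show that a weakly closed graph need not have a symbolic F-split binomial edge ideal.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$ and fix $m\ge 2$. For a finite set $U$ put
$$S_U=K[x_{i,u}:1\le i\le m,\ u\in U].$$
Let $I_{uv}$ be the ideal of $2\times2$ minors of the columns $u,v$ of the matrix $(x_{i,u})$. For a finite simple graph $G$ on $V$ put
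$$J_G=\sum_{uv\in E(G)}I_{uv},\qquad R_G=S_V/J_G .$$
For $m=2$, $J_G$ is the binomial edge ideal of [HHHKR, O1]. For general $m$ it is the generalized binomial edge ideal of [Ra]. We answer the question of when $R_G$ is F-pure.

### Previous results

A graph is *weakly closed* if its vertices can be ordered so that, whenever $i<j<k$ and $ik$ is an edge, $ij$ or $jk$ is an edge. These are the complements of comparability graphs [Ma].

Let $N[c]$ denote the closed neighbourhood of $c$. For distinct, pairwise non-adjacent vertices $a,b,c$, write $ab|c$ if $a$ and $b$ lie in one component of $G\setminus N[c]$. The three vertices form an *asteroidal triple* if $ab|c$, $ac|b$ and $bc|a$.

The following was known, with $m=2$ unless stated otherwise.

* Ohtani [O2] proved F-purity for complete multipartite graphs, and Matsuda [Ma] for all weakly closed graphs. Seccia [S2] extended Matsuda's theorem to all $m$.
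* Matsuda observed that the 5-cycle gives an F-pure ring for $p=3,5,7$ but not for $p=2$. In 2012 he conjectured that F-purity for $p=2$ characterizes weakly closed graphs, and that every $R_G$ is F-pure for $p\gg0$.
* LaClair and McCullough [LM] proved the first conjecture. They disproved the second by showing that an asteroidal triple prevents F-purity for every $p$. Their results also settle the chordal case.

In odd characteristic, therefore, the F-pure graphs were known to lie between the weakly closed graphs and the graphs without asteroidal triples. To my knowledge, they had not been determined for any odd prime.

### New results

A *configuration* is a tuple of distinct, pairwise non-adjacent vertices. A *slide* replaces one entry by an adjacent vertex, provided that the result is again a configuration. This is the token sliding move of reconfiguration theory, with labelled tokens. Write $a\sim b$ if the configurations $a,b$ are joined by a sequence of slides.

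**Definition.** Let $a=(a_1,a_2,a_3)$ be a configuration and let $\{i,j,l\}=\{1,2,3\}$. The vertex $a_l$ is an *end* of $\{a_1,a_2,a_3\}$ if some $b\sim a$ satisfies $b_ib_j|b_l$. A *sliding asteroidal triple* is an independent 3-set all of whose elements are ends.

The three ends may be witnessed by three different configurations $b$.

**Definition.** $G$ is *two-sided* if there are functions $s_z:V\setminus N[z]\to\{\pm1\}$, for $z\in V$, such that:

* (T1) $s_z$ is constant on each component of $G\setminus N[z]$;
* (T2) every independent 3-set has exactly one element $z$ such that $s_z$ takes different values on the other two.

A *module* is a set $M\subseteq V$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. If $v\in M$, we say that $G$ is obtained by *substituting* $G[M]$ for $v$ in $G[(V\setminus M)\cup\{v\}]$. The graph $G$ is *prime* if it has no module with $1<|M|<|V|$.

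**Theorem A.** *Let $p$ be odd and $m\ge2$. The following are equivalent.*

1. *$R_G$ is F-pure.*
2. *$G$ has no sliding asteroidal triple.*
3. *$G$ is obtained from two-sided graphs by repeated substitution.*
4. *$G$ has a coherent order system over $\mathbb F_p$ (defined in Section 5).*

The method also gives a short proof of the following known result. For $m=2$ it is due to [Ma, LM], and the general case follows from these papers and [S2]. Our proof avoids Gallai's list of forbidden subgraphs.

**Theorem B.** *Let $p=2$ and $m\ge 2$. Then $R_G$ is F-pure if and only if $G$ is weakly closed.*

**Corollary C.**

1. *The set of primes for which $R_G$ is F-pure does not depend on $m$. It consists of all primes, of all odd primes, or of no primes.*
2. *F-purity in odd characteristic can be decided in time $O(|V|^4)$.*
3. *If the complement of $G$ is triangle-free, then $R_G$ is F-pure for every odd $p$.*
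4. *There are infinitely many graphs without asteroidal triples for which $R_G$ is F-pure for no $p$. One is the 5-cycle with a pendant edge.*

Ramírez-Moreno [RM, Section 4] left open whether all weakly closed graphs have symbolic F-split binomial edge ideals. The answer is no.

**Theorem D.** *Let $m=2$ and let $K$ be perfect. The triangular prism is weakly closed, but its binomial edge ideal is not symbolic F-split.*

### Method

Our argument resembles the strategy that Bolognini, Macchia and Strazzanti [BMS] used for Cohen–Macaulayness. Let $G_v$ be the graph obtained by joining all neighbours of $v$ to one another. They pass repeatedly from $G$ to $G\setminus v$, $G_v$ and $G_v\setminus v$ until only unions of complete graphs remain. An auxiliary combinatorial condition, strong unmixedness, allows the pieces to be glued back together. They then show, for large classes of graphs, that their necessary condition implies the auxiliary one.

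Here the same recursion describes every multigraded piece of $R_G$, and we glue Frobenius splittings of the resulting pieces. Coherent order systems play a role analogous to that of strong unmixedness. In this setting the necessary condition implies the auxiliary one for all graphs.

## 2. Graded pieces and splittings

Grade $S_U$ by $\mathbb N^U$, giving $x_{i,u}$ the $u$-th unit vector as degree. Put
$$\mathfrak m_u=(x_{1,u},\dots,x_{m,u}),\qquad S_U^{\langle p\rangle}=\bigoplus_{d\in\mathbb N^U}(S_U)_{pd}.$$
A map $\pi:U\to U'$ induces a $K$-algebra map $S_U\to S_{U'}$, $x_{i,u}\mapsto x_{i,\pi(u)}$, also written $\pi$. It sends $S_U^{\langle p\rangle}$ into $S_{U'}^{\langle p\rangle}$. We write $[k]=\{1,\dots,k\}$.

### Deletion and completion

Modulo $I_{uv}+I_{vw}$ we have
$$x_{i,u}x_{k,v}x_{j,w}\equiv x_{k,u}x_{i,v}x_{j,w}\equiv x_{k,u}x_{j,v}x_{i,w}\equiv x_{j,u}x_{k,v}x_{i,w}.$$
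Hence
$$\mathfrak m_vI_{uw}\subseteq I_{uv}+I_{vw}.\tag{1}$$
It follows that
$$(J_G)_d=(J_{G_v})_d\ \text{ if } d_v>0,\qquad (J_G)_d=(J_{G\setminus v})_d\ \text{ if } d_v=0.\tag{2}$$
This is the degree-by-degree form of the exact sequence
$$0\to R_G\to R_{G_v}\oplus R_{G\setminus v}\to R_{G_v\setminus v}\to0,$$
which drives [BMS] and goes back to [O1].

For $W\subseteq V$, let $\Pi(W)$ be the set of components of $G[W]$, and let $\rho_W:W\to\Pi(W)$ be the natural map.

**Lemma 2.1.** *Let $d\in\mathbb N^V$ have support $W$, and put $\bar d_C=\sum_{v\in C}d_v$ for $C\in \Pi(W)$. Then $\rho_W$ induces an isomorphism $(R_G)_d\cong(S_{\Pi(W)})_{\bar d}$.*

*Proof.* By (2), we may delete the vertices outside $W$ and complete neighbourhoods of vertices in $W$. These operations do not change the vertex sets of the components of $G[W]$. So we may assume that $V=W$ and that every component is complete.

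The map $\rho_W$ kills $J_G$ and sends the monomials of degree $d$ onto the monomials of degree $\bar d$. Two monomials of degree $d$ with the same image differ by permuting row indices within components. They are therefore congruent modulo $J_G$. ∎

### Splittings

Let $\mathfrak m$ be the ideal generated by all the variables. Fedder's criterion [Fe] says that $R_G$ is F-pure if and only if $(J_G^{[p]}:J_G)\not\subseteq\mathfrak m^{[p]}$. This condition is unchanged by field extension. So, except in the proof of Theorem D, **we assume that $K$ is algebraically closed**.

A *splitting* of a ring is an additive self-map $\varphi$ with $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. A ring with a splitting is F-pure. An ideal $I$ is *compatible* with $\varphi$ if $\varphi(I)\subseteq I$. We use the following standard facts [BK, §1.2].

* Compatible ideals are radical.
* Sums, intersections and minimal primes of compatible ideals are compatible.
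* If $I$ is compatible, then so is $(I:h)$, because $h\varphi(f)=\varphi(h^pf)$.

A splitting of $S_U$ is *graded* if it maps $(S_U)_{pd}$ into $(S_U)_d$ for all $d$ and kills the other graded pieces. A graded splitting restricts to $S_W$ for each $W\subseteq U$.

Let $\mathrm{Tr}$ be the additive map on $S_U$ that sends $cx^\alpha$ to $c^{1/p}x^{(\alpha-(p-1)\mathbf 1)/p}$ if this exponent vector is integral, and to $0$ otherwise. It satisfies $\mathrm{Tr}(a^pb)=a\,\mathrm{Tr}(b)$.

**Lemma 2.2.** *If $R_G$ is F-pure, then $S_V$ has a graded splitting compatible with $J_G$.*

*Proof.* Take $g\in(J_G^{[p]}:J_G)\setminus\mathfrak m^{[p]}$. After multiplying by a scalar and a monomial, we may assume that $\prod x_{i,v}^{p-1}$ has coefficient $1$ in $g$. The colon ideal is graded, so we may replace $g$ by its component of degree $m(p-1)\mathbf 1$. Then $f\mapsto\mathrm{Tr}(gf)$ is the required splitting. ∎

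**Lemma 2.3.** *Let $\varphi$ be a graded splitting of $S_U$ compatible with $I_{uu'}$. Let $\pi:U\to U\setminus\{u'\}$ send $u'$ to $u$ and fix everything else. Then $\pi\varphi=\varphi\pi$ on $S_U^{\langle p\rangle}$.*

*Proof.* Let $f\in S_U^{\langle p\rangle}$ be homogeneous, of degree $pe$ in column $u'$. Then
$$x_{1,u}^{pe}f-x_{1,u'}^{pe}\pi(f)\in I_{uu'}.$$
Applying $\varphi$ gives $x_{1,u}^e\varphi(f)-x_{1,u'}^e\varphi(\pi f)\in I_{uu'}$. Now apply $\pi$, which kills $I_{uu'}$ and fixes $\varphi(\pi f)$, and cancel $x_{1,u}^e$. ∎

## 3. The obstructions

**Lemma 3.1.** *No splitting of $S_{[3]}$ is compatible with all of $I_{12}$, $I_{23}$ and $I_{13}$.*

*Proof.* Otherwise $L=(I_{12}\cap I_{23})+I_{13}$ is radical. Let $f=x_{1,3}(x_{1,1}x_{2,2}-x_{2,1}x_{1,2})$. Then $f\in I_{12}$, and $f\in I_{13}+I_{23}$ by (1). So $f^2\in L$, and hence $f\in L$.

Substitute $x_{1,j}\mapsto1$, $x_{2,j}\mapsto t_j$, and $x_{i,j}\mapsto0$ for $i>2$. This maps $L$ into
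$$\big((t_1-t_2)(t_2-t_3),\ t_1-t_3\big)=\big((t_1-t_2)^2,\ t_1-t_3\big).$$
It maps $f$ to $t_2-t_1$, which is not in this ideal. ∎

For $m=2$, this is the obstruction that [LM] use for asteroidal triples. The new point is that compatibility is transported by slides.

Suppose that $R_G$ is F-pure, and fix $\varphi$ as in Lemma 2.2. Regard a configuration $a$ of length $k$ as an injection $[k]\to V$. Restricting $\varphi$ to the columns of $a$ gives a graded splitting $\varphi_a$ of $S_{[k]}$, defined by $a\varphi_a=\varphi a$.

**Lemma 3.2.**

1. *If $a\sim b$, then $\varphi_a=\varphi_b$.*
2. *If $a_i$ and $a_j$ are joined by a path avoiding $N[a_l]$ for all $l\ne i,j$, then $\varphi_a$ is compatible with $I_{ij}$.*

*Proof.* (1) We may assume that $b$ arises from $a$ by sliding $u'$ to $u$. Let $U$ be the set of entries of $a$ and $b$. The only edge of $G[U]$ is $uu'$, so $\varphi|_{S_U}$ is compatible with $J_G\cap S_U=I_{uu'}$. With $\pi$ as in Lemma 2.3 we have $b=\pi a$. Hence on $S_{[k]}^{\langle p\rangle}$,
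$$b\varphi_b=\varphi\pi a=\pi\varphi a=b\varphi_a .$$
Both $\varphi_a$ and $\varphi_b$ vanish in the remaining degrees.

(2) Let $A$ be the set of entries of $a$, let $W$ be the union of $A$ and the path, and put $h=\prod_{w\in W}x_{1,w}$. On $A$, the map $\rho_W$ identifies $a_i$ with $a_j$ and nothing else.

Let $f\in S_A$ be homogeneous. By Lemma 2.1, $hf\in J_G$ if and only if $\rho_W(f)=0$. By Lemma 2.1 for the graph on $A$ whose only edge is $a_ia_j$, this holds if and only if $f\in I_{a_ia_j}$. So $I_{a_ia_j}=(J_G:h)\cap S_A$, and this ideal is compatible with $\varphi|_{S_A}$. ∎

**Proposition 3.3.** *If $R_G$ is F-pure, then $G$ has no sliding asteroidal triple. If moreover $p=2$, then $G$ is weakly closed.*

*Proof.* If $a$ lists a sliding asteroidal triple, then $\varphi_a$ is compatible with $I_{12}$, $I_{23}$ and $I_{13}$ by Lemma 3.2. This contradicts Lemma 3.1.

Now suppose that $G$ is not weakly closed. The $\sim$-classes of configurations of length two are, by definition, the implication classes of the complement of $G$. A graph is a comparability graph if and only if no implication class contains both orientations of an edge [Go, Chapter 5]. So $(u,v)\sim(v,u)$ for some $u,v$. In particular, $u$ and $v$ are joined by a path in $G$.

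By Lemma 3.2, $\theta=\varphi_{(u,v)}$ is compatible with $I_{12}$ and commutes with the exchange of the two columns. Therefore
$$\theta(x_{1,1}x_{2,1}x_{1,2}x_{2,2})=\sum_{i,j}c_{ij}\,x_{i,1}x_{j,2}\quad\text{with } c_{ij}=c_{ji}.$$
By Lemma 2.3, identifying the two columns turns this form into $\theta(x_{1,1}^2x_{2,1}^2)$. For $p=2$ the latter equals $x_{1,1}x_{2,1}$. So $1=c_{12}+c_{21}=0$, a contradiction. ∎

## 4. Graphs without sliding asteroidal triples

Let $a$ be a configuration of length $k\ge3$. A set $B\subset[k]$ with $2\le|B|<k$ is a *merge* of $a$ if, for some $b\sim a$, the vertices $b_i$ with $i\in B$ lie in one component of $G\setminus\bigcup_{l\notin B}N[b_l]$. For $k=3$, the merges are the complements of the positions of the ends.

**Lemma 4.1.** *Let $G$ be prime and let $i,j\in[k]$ be distinct. Then some merge of $a$ contains exactly one of $i,j$.*

*Proof.* Let $M$ be the set of vertices that occur in pairs $(u,w)\sim(a_i,a_j)$. We first recall Gallai's observation [Ga] that $M$ is a module. A vertex $z\notin M$ cannot be adjacent to exactly one entry of such a pair, since that entry could then slide to $z$. Pairs that differ by a slide share an entry. So $z$ is adjacent to all of $M$ or to none of it. As $G$ is prime, $M=V$.

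Put $N=\bigcup_{l\ne i,j}N[a_l]$. Then $a_i,a_j\notin N$, and some sequence of slides of the pair $(a_i,a_j)$ reaches a vertex of $N$. Consider the first slide that does so. By symmetry, say it is $(u,w)\to(u',w)$.

The earlier slides are also slides of the whole $k$-tuple. They give $b\sim a$ with $b_i=u$, $b_j=w$, and $b_l=a_l$ for all other $l$. The vertex $u'$ is none of these $a_l$, because its neighbour $u$ is not in $N$. So
$$B=\{l: b_l\text{ is adjacent to }u'\}$$
contains $i$ and some $l\ne i,j$, but not $j$. The common neighbour $u'$ shows that $B$ is a merge. ∎

Now assume that $G$ is prime and has no sliding asteroidal triple. By Lemma 4.1 with $k=3$, at least one of any two elements of an independent 3-set is an end. So exactly one element is not an end. Call it the *middle*. The position of the middle in an ordered triple is invariant under slides.

**Lemma 4.2.** *Under these assumptions, every independent 4-set has a linear order in which the middle of each 3-subset lies between the other two elements.*

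*Proof.* Let $a=(a_1,a_2,a_3,a_4)$ list the set. Corresponding subtuples of equivalent configurations are equivalent. This gives two rules for a merge $B$ of $a$.

* (M1) If $i,j\in B$ are distinct and $l\notin B$, then $a_l$ is an end of $\{a_i,a_j,a_l\}$.
* (M2) If $B=\{i,j\}$ has complement $\{k,l\}$, then $(a_i,a_k,a_l)\sim(a_j,a_k,a_l)$.

For (M2), take $b\sim a$ witnessing the merge. Sliding along a path from $b_i$ to $b_j$ gives $(b_i,b_k,b_l)\sim(b_j,b_k,b_l)$.

Some merge has size two. Otherwise every merge has the form $[4]\setminus\{l\}$. By Lemma 4.1, at least three values of $l$ then occur. By (M1), the three corresponding vertices form a sliding asteroidal triple.

So we may assume that $\{3,4\}$ is a merge. Write $\mathrm{mid}(ijl)$ for the index of the middle of $\{a_i,a_j,a_l\}$. By (M1) and (M2),
$$\mathrm{mid}(134)\neq1,\qquad \mathrm{mid}(234)\ne2,\qquad (a_1,a_2,a_3)\sim(a_1,a_2,a_4).$$
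By Lemma 4.1, some merge $B$ contains exactly one of $3,4$. Exchanging $3$ with $4$, and $1$ with $2$, if necessary, we have $B=\{1,2,3\}$ or $B=\{2,3\}$.

*Case $B=\{1,2,3\}$.* By (M1), $a_4$ is an end of each 3-subset containing it. So $\mathrm{mid}(134)=\mathrm{mid}(234)=3$. By the symmetry between $1$ and $2$, we may assume $\mathrm{mid}(124)=2$. Then $\mathrm{mid}(123)=2$, and the order $a_1,a_2,a_3,a_4$ works.

*Case $B=\{2,3\}$.* By (M1), $\mathrm{mid}(234)=3$ and $\mathrm{mid}(123)\ne1$. By (M2),
$$(a_1,a_2,a_3)\sim(a_1,a_2,a_4)\sim(a_1,a_3,a_4).$$
These three triples have their middles in the same position. If it is the second position, the order $a_1,a_2,a_3,a_4$ works. If it is the third, the order $a_1,a_4,a_3,a_2$ works. ∎

**Proposition 4.3.** *A graph with no sliding asteroidal triple is obtained from two-sided graphs by repeated substitution.*

*Proof.* The hypothesis passes to induced subgraphs. A graph that is not prime is obtained by substitution from two smaller induced subgraphs. So it suffices to show that a prime graph $G$ satisfying the hypothesis is two-sided.

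Fix $z$, and let $X$ consist of one vertex from each component of $G\setminus N[z]$. Then $X\cup\{z\}$ is independent. Call distinct $x,y\in X$ *opposite* if $z$ is the middle of $\{x,y,z\}$. By Lemma 4.2, any three elements of $X$ contain zero or two opposite pairs. Hence there is $s_z:X\to\{\pm1\}$ that takes different values exactly on the opposite pairs. Extend $s_z$ so that it is constant on components. Then (T1) holds.

Let $\{x,y,z\}$ be any independent 3-set containing $z$. If $xy|z$, then $z$ is an end and $s_z(x)=s_z(y)$. Otherwise we can slide $x$ and $y$ within their components to their representatives in $X$. In both cases, $s_z(x)\ne s_z(y)$ if and only if $z$ is the middle. This gives (T2). ∎

## 5. Coherent order systems

**Definition.** A *coherent order system over $\mathbb F_p$* assigns to each independent set $A$ a function $\mu_A$ from the linear orders of $A$ to $\mathbb F_p$, with total sum $1$, such that:

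* (C1) for $A'\subseteq A$, we have $\mu_{A'}(\tau)=\sum_{\sigma|_{A'}=\tau}\mu_A(\sigma)$;
* (C2) if $A'$ arises from $A$ by a slide, the resulting bijection $A\to A'$ carries $\mu_A$ to $\mu_{A'}$;
* (C3) if $\mu_A(\sigma)\ne0$ and $x,y,z\in A$ satisfy $xy|z$, then $z$ is not between $x$ and $y$ in $\sigma$.

**Lemma 5.1.** *A weakly closed graph has a coherent order system over every $\mathbb F_p$. A two-sided graph has one over $\mathbb F_p$ for every odd $p$.*

*Proof.* For a weakly closed graph, give weight $1$ to the restriction to $A$ of the defining order. No vertex $z$ lies between the endpoints of an edge of $G\setminus N[z]$. This gives (C2) and (C3), and (C1) is clear.

Let $G$ be two-sided, let $A$ be a non-empty independent set, and fix $o\in A$. Replacing $s_x$ by $-s_x$ affects neither (T1) nor (T2). So we may assume that $s_x(o)=-s_o(x)$ for all $x\in A\setminus\{o\}$. For distinct $x,y\in A\setminus\{o\}$, (T2) gives
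$$s_o(x)s_o(y)\cdot s_x(o)s_x(y)\cdot s_y(o)s_y(x)=-1.$$
Hence $s_x(y)=-s_y(x)$. The rule "$x<y$ if $s_x(y)=1$" therefore defines a tournament on $A$. By (T2) it has no cyclic triangle. So it is a linear order $\sigma$, and
$$z\text{ is between }x\text{ and }y\iff s_z(x)\ne s_z(y).\tag{3}$$
Property (3) determines $\sigma$ up to reversal. Let $\mu_A$ be the average of the point masses at $\sigma$ and at its reverse. This is the only place where we divide by $2$.

Conditions (C1) and (C3) follow from (3) and (T1). For (C2), let $u\in A$ slide to $u'$, and let $x,y\in A\setminus\{u\}$ be distinct. By (T1), $s_x(u)=s_x(u')$ and $s_y(u)=s_y(u')$. So the slide does not change whether $x$, or $y$, lies between the other two elements of the triple. It therefore preserves betweenness, and hence $\mu_A$. ∎

**Lemma 5.2.** *The existence of a coherent order system over $\mathbb F_p$ is preserved by substitution.*

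*Proof.* Let $M$ be a module of $G$ and let $v\in M$. Let $\mu'$ and $\mu''$ be systems on $G'=G[(V\setminus M)\cup\{v\}]$ and on $G[M]$. Let $q:V\to V(G')$ collapse $M$ to $v$.

For an independent set $A$, take orders $\sigma'$ of $q(A)$ and $\sigma''$ of $A\cap M$. Replace $v$ in $\sigma'$, if it occurs, by the block $\sigma''$. Give the resulting order of $A$ the weight $\mu'_{q(A)}(\sigma')\,\mu''_{A\cap M}(\sigma'')$, and give all other orders weight $0$. The total sum is $1$, and (C1) is inherited from $\mu'$ and $\mu''$.

For (C2), a slide within $M$ is a slide of $A\cap M$ that fixes $q(A)$. A slide outside $M$ is a slide of $q(A)$ that fixes $A\cap M$. Up to reversal, the remaining case is a slide from $u\in M$ to $u'\notin M$. Then $u'$ is adjacent to all of $M$, so $A\cap M=\{u\}$. We apply (C2) to the slide from $v$ to $u'$ in $G'$.

For (C3), let $P$ be a path from $x$ to $y$ avoiding $N[z]$. There are three cases.

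* If $z\notin M$ and $x,y\in M$, then $x,y$ lie in a block not containing $z$.
* If $z\notin M$ and $x,y$ are not both in $M$, then $q(P)$ shows that $q(x)q(y)|z$ in $G'$. Apply (C3) for $\mu'$.
* If $z\in M$, no edge of $P$ joins $M$ to its complement, since the endpoint outside $M$ would be adjacent to $z$. So either $xy|z$ in $G[M]$ or $xy|v$ in $G'$. Apply (C3) for $\mu''$ or $\mu'$. ∎

## 6. Splittings attached to linear orders

**Proposition 6.1.** *One can attach to each linear order $\sigma$ on a finite set $U$ a graded splitting $\psi_\sigma$ of $S_U$, so that for every weakly increasing map $\pi:(U,\sigma)\to(U',\sigma')$,*
$$\pi\psi_\sigma=\psi_{\sigma'}\pi\quad\text{on }S_U^{\langle p\rangle}.$$

We use the splitting given by a product of minors, as in [Ma, S1, S2]. Step 2 below follows Seccia's argument in [S1]. The case $m=2$ of the coefficient computation in Step 1 appears in [LM].

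*Proof.* It suffices to treat the sets $[k]$, $k\ge0$, with their usual orders. Let $X_1,\dots,X_k$ be the columns of variables, and let $e_1,\dots,e_m$ be the standard basis vectors. Let $F_k$ be the product of the determinants of all blocks of $m$ consecutive vectors in the list
$$e_2,\dots,e_m,\ X_1,\dots,X_k,\ e_1,\dots,e_{m-1}.$$
Then $F_0=\pm1$, and $F_k$ has degree $m$ in each column. Put $\psi_k(f)=\mathrm{Tr}(F_k^{p-1}f)$.

**Step 1: on the subring obtained by omitting column $j$, $\psi_k$ restricts to $\psi_{k-1}$.**

The polynomial $F_k^{p-1}$ has degree $m(p-1)$ in column $j$. So it suffices to show that its coefficient of $\omega=(x_{1,j}\cdots x_{m,j})^{p-1}$ is $F_{k-1}^{p-1}$, formed from the other columns.

For linear forms $\ell_1,\dots,\ell_m$ in $X_j$, let $\det(\ell)$ be the determinant of their coefficient matrix. Glynn's identity [Gl] says that the coefficient of $\omega$ in $(\ell_1\cdots\ell_m)^{p-1}$ is $\det(\ell)^{p-1}$. Indeed, $\omega$ spans the top degree of $K[X_j]/(x_{1,j}^p,\dots,x_{m,j}^p)$. The group $GL_m(K)$ acts on this line by a character, and diagonal matrices show that the character is $\det^{p-1}$. By density, the formula is a polynomial identity in the coefficients of the $\ell_i$.

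Let $u_1,\dots,u_{m-1}$ be the vectors immediately before $X_j$ in the list, and $u_m,\dots,u_{2m-2}$ those immediately after it. Up to sign, the factors of $F_k$ whose blocks contain $X_j$ are
$$\ell_i=\det(u_i,\dots,u_{i+m-2},X_j),\qquad 1\le i\le m.$$
In $F_{k-1}$ they are replaced by
$$D_i=\det(u_i,\dots,u_{i+m-1}),\qquad 1\le i\le m-1,$$
and all other factors are unchanged. So we must show that $\det(\ell)=\pm D_1\cdots D_{m-1}$.

We may take the $u_i$ generic. Evaluate the forms $\ell_i$ at the vectors $u_m,\dots,u_{2m-2},u_{m-1}$, whose determinant is $\pm D_{m-1}$. For $i\le m-1$ we have
$$\ell_i(u_{m-1+t})=0\ \ (0\le t<i),\qquad \ell_i(u_{m-1+i})=D_i .$$
Also $\ell_m(u_{m-1})=\pm D_{m-1}$. Taking the determinant of the matrix of values gives
$$\det(\ell)\,D_{m-1}=\pm D_1\cdots D_{m-1}\cdot D_{m-1}.$$
This proves Step 1. In particular $\psi_k(1)=\psi_0(1)=1$, so $\psi_k$ is a graded splitting.

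**Step 2: $\psi_k$ is compatible with each $I_{j,j+1}$.**

For $2\le t\le m$, let $\Delta(j,t)$ be the ideal of $t\times t$ minors of the columns $j,\dots,j+t-1$. It is prime [BV]. If $D$ divides $F_N$, then
$$\psi_N(Df)=D\,\mathrm{Tr}\big((F_N/D)^{p-1}f\big).$$
So each $\Delta(j,m)$ is compatible with $\psi_N$.

For $3\le t\le m$, the zero set of $\Delta(j,t)+\Delta(j+1,t)$ is the union of two closed sets:

* $Z_1$, where the columns $j+1,\dots,j+t-1$ are linearly dependent;
* $Z_2$, where the columns $j,\dots,j+t$ have rank less than $t$.

The set $Z_1$ is irreducible. It is not contained in $Z_2$: choose the inner columns of rank $t-2$, and use the two outer columns to raise the rank to $t$. So $\Delta(j+1,t-1)$ is a minimal prime of $\Delta(j,t)+\Delta(j+1,t)$.

By descending induction on $t$, the ideal $\Delta(j,t)$ is compatible with $\psi_N$ whenever there are at least $m-t$ further columns on each side of its block. By Step 1, $\psi_k$ is the restriction of $\psi_{k+2m}$ to the middle $k$ columns. Taking $t=2$ proves Step 2.

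**Step 3.** Every weakly increasing map is a composite of increasing injections and of maps that identify two consecutive elements. Step 1 handles the injections. Steps 1 and 2, together with Lemma 2.3, handle the identifications. ∎

## 7. Gluing, and the proofs of the main results

**Proposition 7.1.** *If $G$ has a coherent order system $\mu$ over $\mathbb F_p$, then $R_G$ has a splitting.*

*Proof.* For $W\subseteq V$, choose a transversal $A$ of the components of $G[W]$, and transport $\mu_A$ to a function $\mu^W$ on the orders of $\Pi(W)$. Any two transversals are joined by slides within components. So $\mu^W$ does not depend on $A$, by (C2). Put
$$\Phi_W=\sum_\sigma\mu^W(\sigma)\,\psi_\sigma .$$
The weights sum to $1$, so $\Phi_W$ is a graded splitting of $S_{\Pi(W)}$.

Let $v\in V$ and $W'=W\cup\{v\}$, and let $\pi:\Pi(W)\to\Pi(W')$ be the natural map. We claim that
$$\pi\Phi_W=\Phi_{W'}\pi\quad\text{on }S_{\Pi(W)}^{\langle p\rangle}.\tag{4}$$
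This is trivial if $v\in W$, so let $v\notin W$. If $v$ has no neighbour in $W$, then $A\cup\{v\}$ is a transversal for $W'$. In that case (4) follows from (C1) and Proposition 6.1.

Otherwise, let $C_1,\dots,C_r$ be the components of $G[W]$ that contain a neighbour of $v$, and let $c_i\in A$ represent $C_i$. The set $C_1\cup\dots\cup C_r\cup\{v\}$ is connected, and it avoids $N[z]$ for every other $z\in A$. By (C3), $\{c_1,\dots,c_r\}$ is an interval of every order $\sigma$ with $\mu_A(\sigma)\ne0$.

The set $A'=A\setminus\{c_2,\dots,c_r\}$ is a transversal for $W'$, and $\pi$ collapses this interval to $c_1$. So $\pi$ is weakly increasing from $\sigma$ to $\sigma|_{A'}$. By Proposition 6.1 and (C1),
$$\pi\Phi_W=\sum_\sigma\mu_A(\sigma)\,\psi_{\sigma|_{A'}}\pi=\Phi_{W'}\pi .$$
This proves (4).

Now define an additive map $\varphi:R_G\to R_G$. It is zero in degrees outside $p\mathbb N^V$. For $f\in(R_G)_{pd}$, where $d$ has support $W$, let $\varphi(f)$ be the element of $(R_G)_d$ with
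$$\rho_W\varphi(f)=\Phi_W\rho_W(f).$$
It exists and is unique by Lemma 2.1. Clearly $\varphi(1)=1$, and $\varphi(c^pf)=c\varphi(f)$ for $c\in K$.

It remains to check that $\varphi(x^pf)=x\varphi(f)$ for a variable $x=x_{i,v}$ and a homogeneous $f$. Both sides vanish unless $f$ has degree $pd$ for some $d$. In that case, let $W$ be the support of $d$, take $W'$ and $\pi$ as above, and put $\bar x=\rho_{W'}(x)$. By (4),
$$\rho_{W'}\varphi(x^pf)=\Phi_{W'}\big(\bar x^p\,\pi\rho_W(f)\big)=\bar x\,\pi\Phi_W\rho_W(f)=\bar x\,\pi\rho_W\varphi(f)=\rho_{W'}\big(x\varphi(f)\big).$$
The elements $\varphi(x^pf)$ and $x\varphi(f)$ lie in the same graded piece, whose degree has support $W'$. By Lemma 2.1 they are equal. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is Proposition 3.3, and (2)⇒(3) is Proposition 4.3. Lemmas 5.1 and 5.2 give (3)⇒(4). Proposition 7.1 gives (4)⇒(1). ∎

**Proof of Theorem B.** Combine Proposition 3.3, Lemma 5.1 and Proposition 7.1. ∎

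**Proof of Corollary C.** (1) This follows from Theorems A and B, since weakly closed graphs give F-pure rings for every $p$.

(2) Let $n=|V|$. There are $O(n^3)$ configurations of length three and $O(n^4)$ slides between them. Compute the $\sim$-classes and the components of each $G\setminus N[z]$. Then check whether some class has an end in all three positions.

(3) Such a graph has no independent 3-set.

(4) For $r\ge2$, take the complement of the cycle $0,1,\dots,2r$, and add a vertex $w$ adjacent only to $0$. For $r=2$ this is a 5-cycle with a pendant edge.

The independent 3-sets are $\{w,i,i+1\}$ with $1\le i\le2r-1$. Every path from $w$ to another vertex passes through $0$. So an asteroidal triple would require $0$ to be adjacent to neither $i$ nor $i+1$. This forces $i=1$ and $i+1=2r$, which is impossible.

On the other hand,
$$(w,1,2)\sim(w,3,2)\sim(w,3,4)\sim\dots\sim(w,2r-1,2r).$$
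The path $1,4,2$ avoids $N[w]$. The path $w,0,2$ avoids $N[1]$. The path $w,0,2r-1$ avoids $N[2r]$. So all three positions are ends, and Proposition 3.3 applies. ∎

## 8. Symbolic F-splitting

A radical ideal $J$ of a polynomial ring is *symbolic F-split* [DMN] if some splitting $\varphi$ of the polynomial ring satisfies $\varphi(J^{(np+1)})\subseteq J^{(n+1)}$ for all $n\ge0$.

We use Fedder's lemma [Fe] over a perfect field. Every splitting has the form $f\mapsto\mathrm{Tr}(gf)$, and for ideals $\mathfrak a,\mathfrak b$ we have $\mathrm{Tr}(g\mathfrak a)\subseteq\mathfrak b$ if and only if $g\mathfrak a\subseteq\mathfrak b^{[p]}$.

**Proof of Theorem D.** The prism $G$ consists of the triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the edges $a_ib_i$. Listing the $a_i$ before the $b_i$ shows that $G$ is weakly closed.

Suppose that $J=J_G$ is symbolic F-split. Then there is $g$ with $\mathrm{Tr}(g)=1$ and
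$$gJ^{(np+1)}\subseteq(J^{(n+1)})^{[p]}\quad\text{for all }n\ge0.$$
Deleting $a_2,a_3,b_1$ leaves the components $\{a_1\}$ and $\{b_2,b_3\}$, and each deleted vertex has a neighbour in both. By [HHHKR, Corollary 3.9],
$$P=\mathfrak m_{a_2}+\mathfrak m_{a_3}+\mathfrak m_{b_1}+I_{b_2b_3}$$
is therefore a minimal prime of $J$. It is generated by a regular sequence $z_1,\dots,z_7$, consisting of six variables and the minor $z_7$ that generates $I_{b_2b_3}$.

Localize at $P$ and complete, obtaining $\kappa[[z_1,\dots,z_7]]$ with maximal ideal $\mathfrak n$. There $g\,\mathfrak n^{np+1}\subseteq(\mathfrak n^{n+1})^{[p]}$ for all $n$.

Suppose that $g$ has a term $z^\alpha$ with $|\alpha|<7(p-1)$. Choose $\beta,\gamma\in\mathbb N^7$ with $\alpha+\beta=(p-1)\mathbf 1+p\gamma$, and put $n=|\gamma|$. Then $|\beta|\ge np+1$. But the term $z^{\alpha+\beta}$ of $gz^\beta$ is not in the monomial ideal $(\mathfrak n^{n+1})^{[p]}$, a contradiction. Hence
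$$g\in P^{(7(p-1))}=P^{7(p-1)},$$
where the equality holds because $P$ is a complete intersection.

Let $g_0$ be the component of $g$ of degree $2(p-1)$ in every column. Then $\mathrm{Tr}(g_0)=1$. Since $P$ is graded, $g_0$ is a homogeneous combination of products of $7(p-1)$ of the $z_i$. For degree reasons, at most $6(p-1)$ factors in each product are among the six variables. So $z_7^{p-1}$ divides $g_0$.

The graded splitting $f\mapsto\mathrm{Tr}(g_0f)$ is therefore compatible with $I_{b_2b_3}$. The same argument applies to $I_{b_1b_2}$ and $I_{b_1b_3}$. Restricting to the columns $b_1,b_2,b_3$ contradicts Lemma 3.1, whose proof is valid over any field. ∎
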